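\documentclass[a4paper,10pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{DEF}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\HD}{\ell_2(\Gamma)}
\newcommand{\id}{{\mathrm{e}}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\psis}[1]{\langle #1\rangle}

\title{Riesz and frame orbits of discrete groups\\ and the square root of the bracket map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbieri, Hern\'andez and Parcet that characterizes the orthonormal, Riesz and frame orbits of a dual integrable representation of a discrete group. Up to a conjugation, the orbit of any vector $\psi$ is the family of columns of the selfadjoint operator $[\psi,\psi]^{1/2}$. For such a family synthesis and analysis are performed by the same operator, so the Riesz and frame conditions become one inequality, tested on two different subspaces.
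\let\thefootnote\relax\footnote{\textit{2020 Mathematics Subject Classification}: 42C15, 43A65, 46L52}
\end{abstract}

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

Whether the integer translates of a function in $L^2(\mathbb{R}^d)$ form a Riesz basis or a frame for their closed span can be read from one periodic function, the periodization of the squared modulus of its Fourier transform (see e.g. \cite{BL98}). This function is the first instance of a \emph{bracket map}. The criterion was extended to representations of abelian groups in \cite{HSWW10}, and to all countable discrete groups by Barbieri, Hern\'andez and Parcet \cite{BHP15}, whose bracket is a possibly unbounded operator. The purpose of this note is to give a simpler proof of their theorem.

Let $T$ be a unitary representation of a countable discrete group $\Gamma$ on a Hilbert space $\Hil$, and write $\psis{\psi}$ for the closed span of the orbit $\{T(\gamma)\psi\}_{\gamma\in\Gamma}$. Fix $0<A\le B<\infty$. A family $\{f_\gamma\}_{\gamma\in\Gamma}$ with closed span $V$ is a \emph{Riesz basis} for $V$ with bounds $A,B$ if
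$$
A\|c\|^2_{\HD}\le\Big\|\sum_{\gamma\in\Gamma}c_\gamma f_\gamma\Big\|^2\le B\|c\|^2_{\HD}
$$
for all finitely supported $c$ or, equivalently, for all $c\in\HD$. It is a \emph{frame} for $V$ with bounds $A,B$ if
$$
A\|v\|^2\le\sum_{\gamma\in\Gamma}|\langle v,f_\gamma\rangle|^2\le B\|v\|^2\qquad\forall\ v\in V.
$$
We denote by $\lambda$ the left regular representation of $\Gamma$, by $\M$ the von Neumann algebra it generates, and by $\tau$ the standard trace of $\M$.

\begin{DEF}[\cite{BHP15}]
The representation $T$ is \emph{dual integrable} if it admits a bracket $[\cdot,\cdot]:\Hil\times\Hil\to L^1(\M)$, that is, a map satisfying
\begin{equation}\label{eq:bracket}
\langle\varphi,T(\gamma)\psi\rangle_\Hil=\tau\big([\varphi,\psi]\lambda(\gamma)^*\big)\qquad\forall\ \varphi,\psi\in\Hil,\ \gamma\in\Gamma.
\end{equation}
\end{DEF}

With $\Proj_F$ denoting the orthogonal projection of $\HD$ onto $(\Ker F)^\perp$, the main result of \cite{BHP15} reads as follows.

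\begin{TheoA}
Let $T$ be dual integrable, $\psi\in\Hil$ and $0<A\le B<\infty$. The orbit $\{T(\gamma)\psi\}_{\gamma\in\Gamma}$ is
\begin{description}
\item[i)] an orthonormal basis for $\psis{\psi}$ if and only if $[\psi,\psi]=\Id$;
\item[ii)] a Riesz basis for $\psis{\psi}$ with bounds $A,B$ if and only if
$$
A\Id\le[\psi,\psi]\le B\Id;
$$
\item[iii)] a frame for $\psis{\psi}$ with bounds $A,B$ if and only if
$$
A\Proj_{[\psi,\psi]}\le[\psi,\psi]\le B\Proj_{[\psi,\psi]}.
$$
\end{description}
\end{TheoA}

The proof in \cite{BHP15} constructs a weighted noncommutative $L^2$ space isomorphic to $\psis{\psi}$, and relies on Kaplansky's density theorem, on Plancherel's theorem and on the uniqueness of Fourier coefficients in $L^1(\M)$. The same framework was later used for several generators in \cite{BHPa20}. The simplest proof we know is that of Barbieri, Hern\'andez and Paternostro \cite{BHPa18}, which first appeared in \cite{BHPa15}. It has three parts. The Gramian of the orbit is constructed as a closable operator. It is then shown to be affiliated with the group algebra, and is identified with the bracket through its Fourier coefficients. Finally, a spectral argument transfers the frame bounds from the frame operator $KK^*$ to the Gramian $K^*K$, where $K$ is the synthesis operator.

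Our proof works instead with $X=[\psi,\psi]^{1/2}$ and its columns $X\delta_\gamma\in\HD$. These columns have the same Gram matrix as the orbit, up to conjugation and relabeling, so they can take its place. Since $X$ is selfadjoint, it is both their synthesis operator and their analysis operator. Parts ii) and iii) then reduce to
$$
A\|v\|^2\le\|Xv\|^2\le B\|v\|^2,
$$
for $v\in\HD$ and for $v\in(\Ker X)^\perp$ respectively. This removes each of the three parts of \cite{BHPa18}: no operator has to be constructed from the orbit, none has to be identified with the bracket, and there are no bounds to transfer from $KK^*$ to $K^*K$. In their place we need only the positivity of the bracket, which we prove by a short computation. The argument does not use Plancherel's theorem, the uniqueness theorem, Kaplansky's theorem, the description of the commutant of $\M$, or any result of frame theory.

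Several ingredients have precedents. That a positive matrix is the Gram matrix of the columns of its square root is classical linear algebra, and descriptions of Riesz bases as images of orthonormal bases under positive operators can be found in \cite{KK19}. The positivity of the bracket is \cite[Proposition 3.2]{BHP15}. Our proof of it starts from the same identity, and ends with a variant of the usual argument that a positive functional attains its norm at the identity. Multiplication by $[\psi,\psi]^{1/2}$ appears in the proof of \cite[Theorem 4.1]{BHP15} and in the Helson maps of \cite[\S 3]{BHPa20}, in both cases as a map defined on the weighted space. What we add is the observation that the columns of this operator give Theorem A directly.

Section \ref{sec:background} lists the textbook facts on $L^p(\M)$ that we use. Section \ref{sec:bracket} contains the whole proof, and Section \ref{sec:examples} illustrates it for abelian groups.

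\section{Noncommutative integration}\label{sec:background}

Let $\{\delta_\gamma\}_{\gamma\in\Gamma}$ be the canonical basis of $\HD$ and $\id$ the identity of $\Gamma$, so that $\lambda(\gamma)\delta_{\gamma'}=\delta_{\gamma\gamma'}$ and $\tau(F)=\langle F\delta_\id,\delta_\id\rangle$ for $F\in\M$. Inner products are linear in the first variable. By definition, $\M$ is the weak operator closure of the \emph{trigonometric polynomials}, the finite linear combinations of the $\lambda(\gamma)$. It is also their strong operator closure, because they form a convex set \cite[Theorem 5.1.2]{KR}.

For $p=1,2$, the space $L^p(\M)$ consists of the closed densely defined operators $Y$ on $\HD$ that are affiliated with $\M$ and satisfy
\begin{equation}\label{eq:Lp}
\|Y\|_p^p=\tau(|Y|^p)=\int_0^\infty t^p\,d\langle E_t\delta_\id,\delta_\id\rangle<\infty,
\end{equation}
where $E_t$ is the spectral resolution of $|Y|$. Sums and products are the closures of the algebraic ones, and an inequality between $Y$ and a bounded operator is an inequality between their quadratic forms on the domain $\Dom(Y)$. We use two standard properties, see \cite{Nelson74} or \cite[Chapter IX, \S 2]{Takesaki}.
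\begin{itemize}
\item Both spaces are stable under adjoints and under left and right multiplication by $\M$. If $Y,Z\in L^2(\M)$, or if $Y\in\M$ and $Z\in L^1(\M)$, then $YZ\in L^1(\M)$ and $\tau(YZ)=\tau(ZY)$.
\item Each $G\in L^1(\M)$ has a polar decomposition $G=u|G|$, with $u\in\M$ and $u^*u=\Proj_G$. Moreover, $|G|^{1/2}\in L^2(\M)$.
\end{itemize}
For $p=2$, formula (\ref{eq:Lp}) says that $\delta_\id\in\Dom(Y)$ and $\|Y\|_2=\|Y\delta_\id\|$. By polarization,
\begin{equation}\label{eq:L2}
\tau(Z^*Y)=\langle Y\delta_\id,Z\delta_\id\rangle\qquad\forall\ Y,Z\in L^2(\M).
\end{equation}
Replacing $Y$ by $Y\lambda(\gamma)$, we see that every $\delta_\gamma$ lies in the domain of every $Y\in L^2(\M)$.

\section{Bracket map}\label{sec:bracket}

\subsection{The square root of the bracket map}

\begin{prop}\label{prop:columns}
Let $T$ be dual integrable and $\psi\in\Hil$. Then $[\psi,\psi]$ is a positive selfadjoint operator, and $X=[\psi,\psi]^{1/2}$ satisfies
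\begin{equation}\label{eq:columns}
\langle T(\gamma)\psi,T(\gamma')\psi\rangle_\Hil=\langle X\delta_{\gamma'^{-1}},X\delta_{\gamma^{-1}}\rangle\qquad\forall\ \gamma,\gamma'\in\Gamma.
\end{equation}
\end{prop}

\begin{proof}
Let $G=[\psi,\psi]$. By (\ref{eq:bracket}) and the trace property,
\begin{equation}\label{eq:gram}
\langle T(\gamma)\psi,T(\gamma')\psi\rangle_\Hil=\langle\psi,T(\gamma^{-1}\gamma')\psi\rangle_\Hil=\tau\big(\lambda(\gamma)G\lambda(\gamma')^*\big).
\end{equation}
Write the polar decomposition as $G=uX^2$ with $X=|G|^{1/2}$. Put $\xi=X\delta_\id$, so that $u^*u\xi=\xi$. For $E,F\in\M$, using (\ref{eq:L2}), set
$$
b(E,F):=\tau(EGF^*)=\tau\big((FX)^*EuX\big)=\langle Eu\xi,F\xi\rangle.
$$
If $F=\sum c_\gamma\lambda(\gamma)$ is a trigonometric polynomial, then (\ref{eq:gram}) gives $b(F,F)=\|\sum c_\gamma T(\gamma)\psi\|^2_\Hil\ge0$. Since $\langle Fu\xi,F\xi\rangle$ is strongly continuous in $F$, we have $b(F,F)\ge0$ for all $F\in\M$. In particular the form $b$ is Hermitian. From $b(\Id,\Id)=b(u^*,u^*)=\langle u\xi,\xi\rangle$ and $b(u^*,\Id)=\|\xi\|^2=\|u\xi\|^2$ we obtain
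$$
0\le b(\Id-u^*,\Id-u^*)=2\langle u\xi,\xi\rangle-2\|\xi\|^2=-\|u\xi-\xi\|^2=-\|uX-X\|_2^2.
$$
Hence $uX=X$ and $G=X^2$. The last term of (\ref{eq:gram}) is therefore $\tau(Z^*Y)$ with $Z=X\lambda(\gamma^{-1})$ and $Y=X\lambda(\gamma'^{-1})$, and (\ref{eq:columns}) follows from (\ref{eq:L2}).
\end{proof}

\subsection{Proof of the main result}

Let $X=[\psi,\psi]^{1/2}$, and let $V\subset\HD$ be the closed span of $\{X\delta_\gamma\}_{\gamma\in\Gamma}$. By (\ref{eq:columns}), the assignment $T(\gamma)\psi\mapsto X\delta_{\gamma^{-1}}$ extends to a conjugate linear isometry of $\psis{\psi}$ onto $V$. Such a map preserves norms and moduli of inner products, so it preserves Riesz bases, frames and their bounds. We may thus replace the orbit by $\{X\delta_\gamma\}_{\gamma\in\Gamma}$. For this family, as $X$ is selfadjoint,
\begin{align}
\sum_{\gamma\in\Gamma}c_\gamma X\delta_\gamma&=Xc&&\text{for finitely supported }c,\label{eq:synthesis}\\
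\sum_{\gamma\in\Gamma}|\langle v,X\delta_\gamma\rangle|^2&=\|Xv\|^2&&\text{for }v\in\Dom(X).\label{eq:analysis}
\end{align}

\begin{proof}[Proof of Theorem A, ii) and iii)]
Put $Q=\Id$ in case ii), and $Q=\Proj_{[\psi,\psi]}=\Proj_X$ in case iii). We show the equivalence of the following statements.
\begin{itemize}
\item[a)] $\{X\delta_\gamma\}_{\gamma\in\Gamma}$ is a Riesz basis in case ii), or a frame in case iii), for $V$ with bounds $A,B$.
\item[b)] $X$ is bounded, and $A\|v\|^2\le\|Xv\|^2\le B\|v\|^2$ for all $v\in\Ran Q$.
\item[c)] $AQ\le X^2\le BQ$.
\end{itemize}
Each of a) and c) gives $\|Xv\|^2\le B\|v\|^2$ on a dense subspace. For c) this subspace is $\Dom(X^2)$. For a Riesz basis it is the space of finitely supported sequences, by (\ref{eq:synthesis}). For a frame it is $\Dom(X)$, by (\ref{eq:analysis}), because the sum there does not change when $v$ is replaced by its projection onto $V$. Since $X$ is closed, we may assume from now on that it is bounded and everywhere defined.

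\smallskip
$a)\Leftrightarrow b)$. In case ii) this is (\ref{eq:synthesis}), together with the density of the finitely supported sequences. In case iii) it is (\ref{eq:analysis}), because
$$
V=\overline{\Ran X}=(\Ker X)^\perp=\Ran Q.
$$

$b)\Leftrightarrow c)$. Write $v=Qw$ with $w\in\HD$. Then $\|v\|^2=\langle Qw,w\rangle$ and, since $XQ=X$, also $\|Xv\|^2=\langle X^2w,w\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem A, i)]
By polarization, an orthonormal basis is the same as a Riesz basis with $A=B=1$, so this is a special case of ii).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Abelian groups}

Let $\Gamma$ be abelian, and identify $\HD$ with $L^2(\widehat\Gamma)$ by sending $\delta_\gamma$ to the character $\chi_\gamma(\alpha)=\alpha(\gamma)$. Then $\tau$ is the Haar integral, and $[\psi,\psi]$ is multiplication by an integrable function $w$. Proposition \ref{prop:columns} says that $w\ge0$ and replaces the orbit by $\{\sqrt w\,\overline{\chi_\gamma}\}_{\gamma\in\Gamma}$. The Riesz condition becomes $A\le w\le B$ almost everywhere, and the frame condition becomes the same inequality almost everywhere on $\{w>0\}$. These are the criteria of \cite{HSWW10}.

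\subsection{An unbounded bracket}

Let $\Z$ act on $L^2(0,1)$ by $T(k)f(t)=e^{2\pi ikt}f(t)$, so that $[\varphi,\psi]=\varphi\overline\psi$. For $\psi(t)=t^{-1/4}$ the bracket $t^{-1/2}$ is not square integrable. The columns of the Gram matrix then lie outside $\ell_2(\Z)$, and the Gramian is not defined on finitely supported sequences. The columns $t^{-1/4}e^{2\pi ikt}$ of $X$ are square integrable, as they are for every $\psi$. For this reason Proposition \ref{prop:columns} needs no summability hypothesis on the orbit.

\begin{thebibliography}{9}

\bibitem{BHP15}
D. Barbieri, E. Hern\'andez, J. Parcet,
\emph{Riesz and frame systems generated by unitary actions of discrete groups}.
Appl. Comput. Harmon. Anal. 39 (2015), 369--399. arXiv:1402.2177.

\bibitem{BHPa15}
D. Barbieri, E. Hern\'andez, V. Paternostro,
\emph{Noncommutative shift-invariant spaces}.
arXiv:1506.08942.

\bibitem{BHPa18}
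D. Barbieri, E. Hern\'andez, V. Paternostro,
\emph{Group Riesz and frame sequences: the bracket and the Gramian}.
Collect. Math. 69 (2018), 221--236. arXiv:1608.02767.

\bibitem{BHPa20}
D. Barbieri, E. Hern\'andez, V. Paternostro,
\emph{Spaces invariant under unitary representations of discrete groups}.
J. Math. Anal. Appl. 492 (2020), 124357. arXiv:1811.02993.

\bibitem{BL98}
J. J. Benedetto, S. Li,
\emph{The theory of multiresolution analysis frames and applications to filter banks}.
Appl. Comput. Harmon. Anal. 5 (1998), 389--427.

\bibitem{HSWW10}
E. Hern\'andez, H. \v{S}iki\'c, G. Weiss, E. Wilson,
\emph{Cyclic subspaces for unitary representations of LCA groups; generalized Zak transform}.
Colloq. Math. 118 (2010), 313--332.

\bibitem{KR}
R. V. Kadison, J. R. Ringrose,
\emph{Fundamentals of the theory of operator algebras}, Vol. I.
Academic Press, 1983.

\bibitem{KK19}
A. Kamuda, S. Ku\.zel,
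\emph{Towards generalized Riesz systems theory}.
arXiv:1910.07606.

\bibitem{Nelson74}
E. Nelson,
\emph{Notes on non-commutative integration}.
J. Funct. Anal. 15 (1974), 103--116.

\bibitem{Takesaki}
M. Takesaki,
\emph{Theory of operator algebras II}.
Springer, 2003.

\end{thebibliography}

\end{document}
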